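\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\kla}[1]{\langle #1\rangle}
\newcommand{\st}{\;|\;}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\hgt}{\mathrm{ht}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\CH}{\ensuremath{\mathsf{CH}}}
\newcommand{\MA}{\ensuremath{\mathsf{MA}}}
\newcommand{\BFA}{\ensuremath{\mathsf{BFA}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

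\begin{document}

\title{A universal wide Aronszajn tree without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A wide Aronszajn tree is a tree of size $\omega_1$ that has no uncountable chain. Mekler and V\"a\"an\"anen asked whether there can be a largest such tree, and this was recently shown to be consistent, assuming a weakly compact cardinal. I show that no large cardinal is needed: in a cardinal preserving forcing extension of $L$, one constructible wide Aronszajn tree contains a downward closed copy of every wide Aronszajn tree. It can be viewed as a tree of countable approximations to a witness for a false $\Sigma^1_1$ statement, and the main step is an Aronszajn tree preservation theorem. In the resulting model, this one tree decides the bounded forcing axiom for every $\omega_2$-c.c.\ forcing that adds no reals.
\end{abstract}
\maketitle

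\section{Introduction}

The idea underlying Fuchs \cite{Fuchs} is that second order statements can be traded for trees. The countable approximations to a witness for a $\Sigma^1_1$ statement form a tree of height $\omega_1$, and a cofinal branch through this tree yields a witness. Generic absoluteness thus becomes a matter of not adding branches to trees that have none. Fuchs concludes that for a forcing notion that adds no reals, the bounded forcing axiom, $\Sigma^1_1$-absoluteness and Aronszajn tree preservation are equivalent at the level $2^\omega$. One may ask how many trees have to be watched. Among the trees of size $\omega_1$, a single one would do, if only there were a largest one.

Whether there can be a largest one is a problem of Mekler \& V\"a\"an\"anen \cite{MV}. They asked for a tree of size $\omega_1$ without uncountable chains into which every other such tree can be mapped in a strictly increasing way. Under \CH, Kurepa's operation of passing to the tree of initial chains shows that there is none. D\v{z}amonja \& Shelah \cite{DS} showed that there is none under $\MA_{\omega_1}$ either, extending a theorem of Todor\v{c}evi\'c \cite{Tod} on trees with countable levels. The consistency of a positive answer was established by Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen \cite{BKMV}, who also treat larger successor cardinals; see Kivim\"aki \cite{Kiv} for the case of $\omega_1$. These constructions start from a weakly compact cardinal. To my knowledge, it has remained open whether the statement has any large cardinal strength. I shall show that it has none, even if one asks for isomorphic copies.

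\begin{thm}\label{thm:Main}
Assume $\diamondsuit$, $\square_{\omega_1}$ and $2^{\omega_1}=\omega_2$. Then there are a tree $U^*$ of size $\omega_1$ and a cardinal preserving forcing extension in which $U^*$ has no uncountable chain, and in which every tree of size $\omega_1$ without uncountable chains is isomorphic to a downward closed subset of $U^*$.
\end{thm}

The assumptions hold in $L$, by Jensen \cite{Jensen}. So the existence of such a tree is consistent if \ZFC{} is.

The universal tree can be described in terms of a $\Sigma^1_1$ statement. Fix a $\diamondsuit$-sequence, and consider the false statement that some function is never guessed by it. Its tree of countable approximations has no cofinal branch, but almost every countable branch through it can be continued. I compute this tree in the ground model, and then force embeddings of all other trees into it. The iteration adds reals and destroys $\diamondsuit$, so the statement becomes true. What has to be preserved is that it has no witness whose countable approximations lie in the ground model. This is an instance of Aronszajn tree preservation in the sense of \cite{Fuchs}.

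Several ingredients are borrowed. The tree is the one Mekler \& Shelah \cite{MS} used as a canary tree. The method of sending a new branch to a ground model branch that is Cohen generic over it goes back to Shelah's universal linear order \cite{Sh80}, and Lemma \ref{lem:Generic} is a form of strong properness in the sense of \cite[Chapter IX]{PIF}. Finite conditions with side conditions, and special care for the nodes at which a branch leaves a side condition, also underlie \cite{BKMV}. My side conditions are intervals, as in Baumgartner's forcing to add a club \cite{Baum}. They are spread over the iteration in the manner of Asper\'o \& Mota \cite{AM}, and square is used to control intersections of models as in Mitchell \cite{Mitchell}. What allows me to avoid a large cardinal is Theorem \ref{thm:NoFresh}, which is proved by induction on the number of generic branches mentioned in a condition.

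The article is organized as follows. Section \ref{sec:Tree} introduces the tree. Section \ref{sec:OneStep} describes a proper forcing that embeds one given tree into it, and Section \ref{sec:Preservation} shows that this forcing adds no branches to old trees. The iteration is carried out in Section \ref{sec:Iteration}. In Section \ref{sec:Test}, I return to bounded forcing axioms and state some questions.

\section{The tree}
\label{sec:Tree}

\subsection{Standard trees}

\begin{defn}
A \emph{wide Aronszajn tree} is a tree of size $\omega_1$ with no uncountable chain. In a tree $T$, I write $\pred(a)$ for the set of strict predecessors of $a$ and $\hgt(a)$ for its order type. Nodes of successor or nonzero limit height are \emph{successor} or \emph{limit nodes}.

A tree $T=\kla{\omega_1,<_T}$ is \emph{standard} if $0$ is its only minimal node, $a<_Tb$ implies $a<b$, and distinct limit nodes have distinct sets of predecessors. For a limit node $a$ of such a tree, let $j(a)=\sup\pred(a)$. So $\hgt(a)\le j(a)\le a$.
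\end{defn}

\begin{obs}\label{obs:Standard}
Every wide Aronszajn tree is isomorphic to the set of successor nodes of a standard wide Aronszajn tree.
\end{obs}

\begin{proof}
Order the sets $\pred(a)$ and $\pred(a)\cup\{a\}$, for $a$ in the given tree, by inclusion. The sets of the second kind are the successor nodes. To enumerate the new tree in type $\omega_1$, write it as an increasing union of countable downward closed sets, and list the new elements of each in order of height.
\end{proof}

The following will be used without mention. In a standard tree, if $a$ is a limit node and $a\not\le_Tx$, then all sufficiently large $d<_Ta$ satisfy $d\not\le_Tx$.

For $\delta>0$, a node $a$ is a \emph{$\delta$-exit} if $a\ge\delta$ and $\pred(a)\sub\delta$. Distinct $\delta$-exits are incomparable, and every node $x\ge\delta$ lies at or above exactly one of them.

\subsection{The tree of approximations}

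Throughout, $\W$ is a ground model satisfying the assumptions of Theorem \ref{thm:Main}, and all objects in this subsection are defined in $\W$. Using $\diamondsuit$, fix functions $\eta_\delta:\delta\to\omega_1$, for limit $\delta<\omega_1$, such that every $z:\omega_1\to\omega_1$ satisfies $z\rest\delta=\eta_\delta$ for some $\delta$. Write $|s|$ for the length of a sequence $s$.

\begin{defn}
Let $U$ be the set of all $s\in({}^{{<}\omega_1}\omega_1)^\W$ such that $s\rest\delta\neq\eta_\delta$ for every limit $\delta\le|s|$, ordered by inclusion. Let $U^*$ consist of the members of $U$ of successor length.
\end{defn}

In $\W$, the tree $U$ has size $\omega_1$ and no cofinal branch. Every $s\in U$ has extensions in $U$ of any countable length $\beta>|s|$: it suffices to choose the next entry different from $\eta_\delta(|s|)$ for all limit $\delta\in(|s|,\beta]$.

Fix a continuous increasing sequence $\kla{H_\xi\st\xi<\omega_1}$ of countable elementary submodels of $\kla{H_{\omega_1},\in,\vec\eta\,}$ with union $H_{\omega_1}$; the ambiguity in the notation is harmless. Let $C^*$ be the club of all $h$ with $H_h\cap\omega_1=h$, and put
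\[U_h=U\cap H_h,\qquad U_h^{<\gamma}=\{s\in U_h\st |s|<\gamma\}.\]
If $h\in C^*$ and $\gamma\le h$ is a limit, I view $U_h^{<\gamma}$ as a countable forcing notion. By elementarity, each of its members has extensions in it of all larger lengths below $\gamma$. A \emph{type} is a triple $\kla{\gamma,h,s}$ with $\gamma,h$ as above and $s\in U_h^{<\gamma}$. Fix a list $\kla{\kla{\gamma_\lambda,h_\lambda,s_\lambda}\st\lambda<\omega_1}$ in which every type occurs unboundedly often.

\begin{defn}
$\W$ is \emph{nonmeager} in an outer model $\V$ if for every countable forcing notion in $\W$, every condition in it, and every countable family in $\V$ of dense subsets of it, some filter in $\W$ contains the condition and meets all the dense sets.
\end{defn}

\section{Embedding one tree}
\label{sec:OneStep}

In this section and the next, I work in a model $\V\supseteq\W$ of $\ZFC+\CH$ with the same $\omega_1$, in which $\W$ is nonmeager. Fix a standard wide Aronszajn tree $T$ and a set $A\sub\omega_1$. The set $A$ will only matter in Section \ref{sec:Iteration}.

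\subsection{The forcing}

By recursion, choose an increasing sequence $\kla{M_\lambda\st\lambda<\omega_1}$ of countable elementary submodels of the $H_{\omega_1}$ of $\V$, whose union is all of it, together with nodes $y_\lambda\in U$, such that:
\begin{itemize}
\item $y_\lambda$ extends $s_\lambda$ and has length $\gamma_\lambda$, its proper initial segments are in $U_{h_\lambda}$, and every dense subset of $U_{h_\lambda}^{<\gamma_\lambda}$ that belongs to $M_\lambda$ contains one of them;
\item $y_\lambda$, $H_\lambda$, $U_\lambda$, $A\cap\lambda$ and $T\rest(\lambda+1)$ belong to $M_{\lambda+1}$.
\end{itemize}
This is possible because $\W$ is nonmeager. One further dense set ensures that $y_\lambda\ne\eta_{\gamma_\lambda}$.

Let $C_0$ be the club of those limit points $h$ of $C^*$ such that $y_\lambda\in U_h$ for all $\lambda<h$, and such that every type $\kla{\gamma,h',s}$ with $h'<h$ is listed unboundedly often below $h$. Let $C_{\gamma+1}$ be the set of limit points of $C_\gamma$, and take intersections at limits. Note that $\min C_\gamma\ge\gamma$. An ordinal $\delta$ is \emph{active} if $\delta\in C_\delta$. The active ordinals contain a club.

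\begin{defn}\label{defn:Q}
A condition in $\Q$ is a triple $p=\kla{f,S,F}$. Here $f$ is a finite partial function from $T$ to $U$, $S$ is a finite set of pairs $\kla{\delta,i}$ with $0<\delta\le i<\omega_1$, called \emph{intervals}, and $F$ is a finite set of triples of countable ordinals. An interval $\kla{\delta,i}$ is active if $\delta$ is. The \emph{fences} of $p$ are the members of $F$ and the triples $\kla{0,\delta,\delta}$, for active $\kla{\delta,i}\in S$. A fence $\kla{c,\gamma,h}$ has \emph{apex} $c$, \emph{end} $\gamma$ and \emph{bound} $h$. Let $B_p$ be the downward closure of $\dom(f)\cup\{0\}$ in $T$. The requirements are:
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} $f$ extends to an injective, order preserving $e_p:B_p\to U$ with $|e_p(a)|=\hgt(a)$ for all $a\in B_p$.
\item\label{Q2} If $\kla{\delta,i},\kla{\delta',i'}\in S$ and $\delta<\delta'$, then $i<\delta'$.
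\item\label{Q3} For each fence $\kla{c,\gamma,h}$, we have $c\in B_p$, $c<\gamma$ and $h\in C_\gamma$, and $i<h$ for all active $\kla{\delta,i}\in S$ with $\delta<\gamma$. For any fences $\kla{c,\gamma,h}$ and $\kla{c',\gamma',h'}$ with $c,c'$ comparable in $T$, we have $\gamma\le\gamma'$ iff $h\le h'$.
\item\label{Q4} If $\kla{c,\gamma,h}$ is a fence, $d\in B_p$, $c\le_Td$ and $d<\gamma$, then $e_p(d)\in U_h$.
\item\label{Q5} Let $\kla{\delta,i}\in S$ be active, and let $a\in B_p$ be a $\delta$-exit. If $a$ is a successor node, then the last entry of $e_p(a)$ is at least $\delta$. If $a$ is a limit node, then $e_p(a)=y_\lambda$ for some $\lambda$ with $\lambda>a$ and $\lambda\ge i$, such that $\kla{c,j(a),h_\lambda}$ is a fence for some $c<_Ta$.
\end{enumerate}
Let $q\le p$ if $e_q\supseteq e_p$, $S_q\supseteq S_p$ and $F_q\supseteq F_p$.
\end{defn}

So a fence confines the images of a countable part of $T$ to a countable part of $U$, and \ref{Q5} sends limit exits to branches that are generic over them. By \CH, $\Q$ has size $\omega_1$. Unions of conditions are formed coordinatewise, and I will not distinguish between conditions that have the same $e$, $S$ and $F$.

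For $\delta\in C^*$, let $\Q_\delta$ consist of the conditions whose nodes and whose entries of intervals and fences are all less than $\delta$, and for which $\ran(f)\sub U_\delta$. The following is immediate from the definition.

\begin{obs}\label{obs:OnTop}
If $r\in\Q_\delta$, and $S'$ is a finite set of intervals that satisfies \ref{Q2} and whose first entries are at least $\delta$, then adding $S'$ to $r$ results in a condition.
\end{obs}

\subsection{Extending conditions}

\begin{defn}
Let $a$ be a limit node. A condition $p$ is \emph{settled at $a$} if there is a $d\in B_p$ with $d<_Ta$, such that no member of $B_p$ is strictly above $d$ in $T$, and no fence of $p$ with apex ${\le_T}\,d$ has its end in the open interval $(d,j(a))$. I call $d$ the \emph{stem} and $e_p(d)$ the \emph{value} of $p$ at $a$. If in addition $e_p(d)\sub y$, then $p$ \emph{fits} $\kla{a,y}$.
\end{defn}

\begin{lem}\label{lem:Free}
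Let $p$ be settled at $a$ with stem $d$, let $\kla{c,j(a),h}$ be a fence of $p$ with $c\le_Td$, and let $s\in U_h^{<\hgt(a)}$ extend $e_p(d)$.
\begin{enumerate}[label=(\alph*)]
\item If $d'<_Ta$ has height $|s|$, then adding $\kla{d',s}$ to $p$ results in a condition that is settled at $a$.
\item There is a $\lambda$ with $s\sub y_\lambda$ such that adding $\kla{a,y_\lambda}$ to $p$ results in a condition.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases \ref{Q1} is clear, since $e_p(d)$ has no proper extension in $\ran(e_p)$. The new nodes other than $a$ lie in $(d,j(a))$. A fence that applies to one of them has apex ${\le_T}\,d$ and end above $d$. So its end is at least $j(a)$, and its bound is at least $h$. Also, none of these nodes is a $\delta$-exit for an active interval $\kla{\delta,i}$ of $p$, or else $\delta$ would lie in $(d,j(a))$. This proves (a).

For (b), let $h^*$ be the least bound of a fence with apex ${\le_T}\,d$ and end greater than $a$, or $\omega_1$ if there is none. By \ref{Q3}, $h^*$ exceeds $a$, $h$, and every $i$ such that $\kla{\delta,i}\in S_p$ is active and $\delta\le a$. Choose $\lambda<h^*$ above all of these ordinals, with $\kla{\gamma_\lambda,h_\lambda,s_\lambda}=\kla{\hgt(a),h,s}$. Then $y_\lambda\in U_{h^*}$ if $h^*<\omega_1$. So \ref{Q4} and \ref{Q5} hold at $a$ as well.
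\end{proof}

\begin{lem}\label{lem:Add}
For every $p\in\Q$ and $a\in T$, there is a $q\le p$ with $S_q=S_p$ and $B_q=B_p\cup\pred(a)\cup\{a\}$, such that every new fence has its apex outside $B_p$ and its end at most $a$.
\end{lem}

\begin{proof}
The proof is by induction on $a$, and we may assume that $a\notin B_p$.

Suppose $a$ is an immediate successor of $m$. First add $m$. Let $h^*$ be the least bound of a fence with apex ${\le_T}\,m$ and end greater than $a$, or $\omega_1$ if there is none. Pick an $\ell\in[a,h^*)$ such that $e(m)^\frown\kla{\ell}$ is not yet in the range of $e$, and map $a$ to that sequence.

Suppose $a$ is a limit node, and let $\gamma=j(a)$. Choose $d<_Ta$ outside $B_p$ and greater than all ends of fences of $p$ that are less than $\gamma$. Add $d$, using the inductive hypothesis. The resulting condition is settled at $a$ with stem $d$. If it has no fence with apex ${\le_T}\,d$ and end $\gamma$, add a fence $\kla{d,\gamma,h}$, where $h\in C_\gamma$ is chosen as follows. It has to exceed the bounds of the fences with apex ${\le_T}\,d$ and end less than $\gamma$, and all $i$ with $\kla{\delta,i}$ active and $\delta<\gamma$. It has to satisfy $e(d)\in U_h$. Finally, it has to be less than the least bound $h^*$ of a fence with apex ${\le_T}\,d$ and end greater than $\gamma$, if there is one. By \ref{Q3} and \ref{Q4}, the lower requirements are met by all sufficiently large $h<h^*$. As $h^*\in C_{\gamma+1}$, a suitable $h\in C_\gamma$ exists. Now apply Lemma \ref{lem:Free}(b).
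\end{proof}

Thus, if $G$ is generic for $\Q$, then $\bigcup_{p\in G}e_p$ is an isomorphism between $T$ and a downward closed subset of $U$.

Three remarks on these lemmas will be used repeatedly. First, if $a\notin B_p$ is a limit node, then adding a sufficiently large $d<_Ta$ by Lemma \ref{lem:Add} produces a condition that is settled at $a$. I call this \emph{settling $p$ at $a$}. Second, if $p$ is settled at $b$, and its stem at $b$ is not ${\le_T}\,a$, then the extensions along $\pred(a)\cup\{a\}$ given by the two lemmas are still settled at $b$, with the same stem. Third, if $\delta$ is active, $p\in\Q_\delta$ and the nodes to be added are less than $\delta$, then the extensions can be found in $\Q_\delta$, and $\kla{0,\delta,\delta}$ may serve as the fence in Lemma \ref{lem:Free}. To see this, add the interval $\kla{\delta,\delta}$ before applying the lemma, and remove it afterwards.

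\subsection{Generic conditions}

\begin{defn}
Let $\kla{\delta,i}$ be an active interval of $q$. The \emph{exit pairs} of $q$ at $\delta$ are the finitely many pairs $\kla{a,e_q(a)}$, where $a\in B_q$ is a limit $\delta$-exit. A \emph{$\delta$-trace} of $q$ is an $r\in\Q_\delta$ with $q\le r$, such that:
\begin{enumerate}[label=(\alph*)]
\item $r$ contains the intervals $\kla{\delta',i'}$ of $q$ with $\delta'<\delta$, and the fences of $q$ with end less than $\delta$;
\item $r$ fits every exit pair, and its stem at one limit $\delta$-exit in $B_q$ is not below any other;
\item every member of $B_q\cap\delta$ is in $B_r$ or lies below a limit $\delta$-exit in $B_q$.
\end{enumerate}
\end{defn}

To obtain a trace, keep the intervals and fences in (a). Restrict $e_q$ to the downward closure of $\dom(f_q)\cap\delta$, of the immediate predecessors of the successor $\delta$-exits in $B_q$, and of one sufficiently large predecessor of each limit $\delta$-exit in $B_q$. The stems can be taken as large as desired. In particular, the trace can be chosen to extend any given $r'\in\Q_\delta$ with $q\le r'$.

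\begin{lem}\label{lem:Amalgamation}
Let $\kla{\delta,i}$ be an active interval of $q$. If $r\in\Q_\delta$ extends a $\delta$-trace of $q$ and fits all exit pairs of $q$ at $\delta$, then $r\cup q$ is a condition.
\end{lem}

\begin{proof}
The maps $e_r$ and $e_q$ agree on their common domain. A node in $B_q\setminus B_r$ either lies at or above a $\delta$-exit, or it is \emph{intermediate}: it lies strictly between a limit $\delta$-exit $a\in B_q$ and the stem of $r$ at $a$.

For \ref{Q1}, it suffices to check that siblings $x\in B_r\setminus B_q$ and $x'\in B_q\setminus B_r$ have different images. If $x'$ were intermediate, then their common immediate predecessor would be a stem of $r$, and $x$ could not exist. So $x'$ is a successor $\delta$-exit. The last entry of $e_q(x')$ is at least $\delta$, while $e_r(x)\in U_\delta$.

All entries of $r$ are less than $\delta$, and the intervals and fences of $q$ that are missing from $r$ have first entry, respectively end and bound, at least $\delta$. This gives \ref{Q2} and \ref{Q3}, and also \ref{Q4} and \ref{Q5} for these intervals and fences.

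Suppose a fence of $r$ applies to a node $x\in B_q\setminus B_r$. Then $x$ is intermediate, say $x<_Ta$. Since $r$ is settled at $a$, the end of the fence is at least $j(a)$. So $j(a)<\delta$, and the fence $\kla{c,j(a),h_\lambda}$ given by \ref{Q5} for $a$ belongs to $r$. By \ref{Q3}, the bound of our fence is at least $h_\lambda$. As $e_q(x)$ is a proper initial segment of $y_\lambda$, \ref{Q4} holds.

Finally, let $\kla{\delta',i'}$ be an active interval of $r$, and let $x\in B_q\setminus B_r$ be a $\delta'$-exit. Since $r$ is settled, $x$ is not intermediate. So $x$ is a $\delta$-exit, and \ref{Q5} for $\kla{\delta,i}$ implies \ref{Q5} for $\kla{\delta',i'}$, because $\delta',i'<\delta$.
\end{proof}

\begin{lem}\label{lem:Generic}
Let $\kla{\delta,i}$ be an active interval of $q$, and let $D$ be dense in $\Q_\delta$, where $D,\Q_\delta\in M_i$. Then $q$ is compatible with a member of $D$.
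\end{lem}

\begin{proof}
We may assume that $D$ is open in $\Q_\delta$. Let $\kla{a_k,y_{\lambda_k}}$, for $1\le k\le n$, be the exit pairs of $q$ at $\delta$, with $\lambda_k$ as in \ref{Q5}. The $\lambda_k$ are distinct, since $e_q$ is injective, so we may assume that they increase. Fix a $\delta$-trace $r^*$ of $q$. Let $R_k$ be the set of $r\le r^*$ in $\Q_\delta$ that fit the first $k$ exit pairs. I claim that every $r_0\in R_k$ has an extension in $R_k\cap D$. Since $r^*\in R_n$, this suffices, by Lemma \ref{lem:Amalgamation}.

The claim is trivial for $k=0$. Assume it for $k-1$, and let $r_0\in R_k$. Write $a=a_k$ and $\lambda=\lambda_k$, and let $s_0$ be the value of $r_0$ at $a$. Let $E$ be the set of values at $a$ of those $r\le r_0$ in $R_{k-1}\cap D$ that are settled at $a$. The fence for $a$ is in $r^*$, unless $j(a)=h_\lambda=\delta$. In either case, $E\sub U_{h_\lambda}^{<\hgt(a)}$.

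The set $E$ is dense below $s_0$ in this forcing. For given $s\supseteq s_0$, Lemma \ref{lem:Free}(a) gives an $r_1\le r_0$ in $R_{k-1}$ with value $s$ at $a$. Extend $r_1$ to a member of $R_{k-1}\cap D$, and settle that at $a$. The result is still in $R_{k-1}\cap D$, and its value at $a$ extends $s$.

Now $E$ is definable from $r_0$, $r^*$, $D$, $\Q_\delta$, $T\rest\delta$, the sets $\pred(a_l)$ for $l\le k$, and the nodes $y_{\lambda_l}$ for $l<k$. All of these are in $M_\lambda$, because $\lambda\ge i$, $\lambda>a_l$ for $l\le k$, and $\lambda>\lambda_l$ for $l<k$. So $E\in M_\lambda$. Since $s_0\sub y_\lambda$, some initial segment of $y_\lambda$ is in $E$. A condition witnessing this is as required.
\end{proof}

Let $\theta$ be a sufficiently large regular cardinal, and let $N\prec H(\theta)$ be countable and contain all the objects fixed so far. Then $\delta=N\cap\omega_1$ is active, and $\Q\cap N=\Q_\delta$. Say that $\kla{\delta,i}$ is \emph{large for $N$} if $X\cap N\in M_i$ for every set $X\in N$ of hereditarily countable sets. This holds for all sufficiently large $i$. By Lemma \ref{lem:Generic}, a condition containing such an interval is $N$-generic. So by Observation \ref{obs:OnTop}, $\Q$ is proper.

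\section{Aronszajn tree preservation}
\label{sec:Preservation}

So far, the assumption that $T$ has no uncountable chain has not been used. Call a function $z:\omega_1\to\omega_1$ in a forcing extension \emph{fresh} if $z\notin\V$, but $z\rest\alpha\in\V$ for all $\alpha<\omega_1$.

\begin{thm}\label{thm:NoFresh}
$\Q$ adds no fresh function. In particular, it adds no new cofinal branch to $U$.
\end{thm}

Let me introduce some language for the proof. A \emph{$\delta$-core of weight $n$} is a condition that results from one of its $\delta$-traces by adding one active interval $\kla{\delta,i}$ and $n$ exit pairs at $\delta$.

Let $\dot z$ be a name for a function from $\omega_1$ to $\omega_1$. Two conditions \emph{disagree below $\delta$} if they force different values for $\dot z(\xi)$, for some $\xi<\delta$. An active interval $\kla{\delta,i}$ is \emph{good} for $\dot z$ if $\Q_\delta\in M_i$, and for each $\xi<\delta$, the conditions in $\Q_\delta$ that decide $\dot z(\xi)$ form a dense subset of $\Q_\delta$ that belongs to $M_i$. This is the case if $\kla{\delta,i}$ is large for some $N$ with $\dot z\in N$. Lemma \ref{lem:Generic} and the construction of traces give the following.

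\begin{obs}\label{obs:TraceDecides}
Suppose $q$ contains an interval $\kla{\delta,i}$ that is good for $\dot z$, $\xi<\delta$, and $q$ forces $\dot z(\xi)=v$. Then some extension of $q$ has a $\delta$-trace that forces $\dot z(\xi)=v$. The trace can be chosen to extend any given $r\in\Q_\delta$ with $q\le r$.
\end{obs}

\begin{proof}[Proof of Theorem \ref{thm:NoFresh}]
Suppose otherwise. Call $\kla{\dot z,p,N,q}$ a \emph{counterexample} if $N$ is as at the end of Section \ref{sec:OneStep}, $\dot z,p\in N$, $p$ forces that $\dot z$ is fresh, and, with $\delta=N\cap\omega_1$, the condition $q$ is a $\delta$-core whose trace extends $p$, whose interval $\kla{\delta,i}$ is large for $N$, and which decides $\dot z\rest\delta$.

Counterexamples exist. Given $\dot z$, $p$ and $N$, add a large interval to $p$, and extend to a condition $q'$ deciding $\dot z\rest\delta$. Let $q$ consist of a $\delta$-trace of $q'$ extending $p$, the large interval, and the exit pairs of $q'$. If some extension of $q$ disagreed with $q'$ below $\delta$, then by Observation \ref{obs:TraceDecides}, so would a condition in $\Q_\delta$ that extends the trace and fits the exit pairs. But such a condition is compatible with $q'$, by Lemma \ref{lem:Amalgamation}.

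Fix a counterexample for which the weight $n$ of $q$ is minimal, and let $r$ be the trace of $q$. If $n=0$, then every extension of $r$ in $N$ is compatible with $q$, so no two of them disagree. By elementarity, $r$ decides all values of $\dot z$, which is absurd. So $n>0$. List the exit pairs as $\kla{a_k,y_{\lambda_k}}$, for $1\le k\le n$, with $\lambda_k$ increasing, and write $a=a_n$ and $\lambda=\lambda_n$. Let $q^-$ consist of $r$, $\kla{\delta,i}$ and the first $n-1$ pairs. Let $R$ be the set of extensions of $r$ in $\Q_\delta$ that fit the first $n-1$ pairs. I will produce a counterexample of weight $n-1$.

\medskip
\emph{Step 1: The function depends on the image of the branch below $a$.}
Call $s\in U_{h_\lambda}^{<\hgt(a)}$ \emph{bad} if two members of $R$, both settled at $a$ with values contained in $s$, disagree below $\delta$. No initial segment of $y_\lambda$ is bad, since the two conditions would be compatible with $q$. The set of bad sequences is in $M_\lambda$. So by the genericity of $y_\lambda$, some $s_0\subset y_\lambda$ has no bad extension. By raising the stem of $r$ at $a$, which does not change $q$, we may assume that the value of $r$ at $a$ extends $s_0$. With $q^-$ and $R$ defined from this $r$, we have:
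\begin{enumerate}[label=(\arabic*)]
\item\label{item:Star} If two members of $R$ are settled at $a$ and their values at $a$ are comparable, then they do not disagree below $\delta$.
\item\label{item:StarStar} Every $r'\in R$ has two extensions in $R$ that disagree below $\delta$.
\end{enumerate}
To see \ref{item:StarStar}, note that $r'\cup q^-$ is a core of weight $n-1$. If \ref{item:StarStar} failed for $r'$, then this core would decide $\dot z\rest\delta$, by Observation \ref{obs:TraceDecides}, contradicting the minimality of $n$.

\medskip
\emph{Step 2: Reflecting.}
Let $\mathcal T$ be the set of all $\tau$ that consist of an active ordinal $\alpha$, an $\alpha$-core of weight $n$ with trace $r$ whose interval at $\alpha$ is good for $\dot z$, and a distinguished exit pair $\kla{a^\tau,y}$ of this core, subject to the following requirement. Define $q^-_\tau$ and $R_\tau$ as above, by omitting the distinguished pair. Then \ref{item:Star} and \ref{item:StarStar} hold with $\alpha$, $a^\tau$ and $R_\tau$ in place of $\delta$, $a$ and $R$. Clearly $\mathcal T\in N$, and $\delta$, $q$ and the last exit pair of $q$ form a member of $\mathcal T$.

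\medskip
\noindent\emph{Claim.} If $\tau\in\mathcal T\cap N$ and $q^-_\tau$ is compatible with $q^-$, then $a^\tau<_Ta_k$ for some $k\le n$.
\medskip

Suppose not, and let $\alpha$ be the ordinal of $\tau$. Since $a^\tau<\delta$, the node $a^\tau$ is incomparable with every $a_k$. Take a common extension of $q^-_\tau$ and $q^-$. Restrict its embedding to $B_{q^-_\tau}\cup B_{q^-}$, and discard the fences whose apex is outside this set. This is still a common extension, and its domain contains neither $a$ nor $a^\tau$. Take a $\delta$-trace of it that extends $q^-_\tau$ and whose stems at $a_1,\dots,a_{n-1}$ are not below $a^\tau$. Settle this trace at $a$, with a stem that is not below $a^\tau$, and then settle it at $a^\tau$. The result is an $r'\in R$ with $r'\le q^-_\tau$ that is settled at both $a$ and $a^\tau$. None of its stems at $a_1,\dots,a_n$ is below $a^\tau$. Let $d$ be its stem at $a^\tau$.

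Let $r''\le r$ be an $\alpha$-trace of $r'$. Then $r''\in R_\tau$, and $d\in B_{r''}$, because no member of $B_{r'}$ is strictly above $d$. By \ref{item:StarStar} for $\tau$, there are $r^0,r^1\le r''$ in $R_\tau$ and a $\xi<\alpha$ such that $r^m$ forces $\dot z(\xi)=v^m$, for $m<2$, where $v^0\ne v^1$. We may assume that $r^m$ is settled at $a^\tau$, say with value $s^m$. Then $s^m$ extends $e_{r'}(d)$. The conditions $r^m$ and $r'$ are subject to the same fence with end $j(a^\tau)$, which is either a fence of $r$ or $\kla{0,\alpha,\alpha}$. So Lemma \ref{lem:Free}(b) applies to $r'$ and $s^m$. It gives a $y^m\supset s^m$ such that adding $\kla{a^\tau,y^m}$ to $r'$ results in a condition $p^m\in\Q_\delta$. Both $p^0$ and $p^1$ are in $R$, and they are settled at $a$ with the same value.

Now $p^m$ forces $\dot z(\xi)=v^m$. Otherwise, by Observation \ref{obs:TraceDecides}, some extension of $p^m$ would have an $\alpha$-trace that extends $r$ and forces another value. This trace is in $R_\tau$ and fits $\kla{a^\tau,y^m}$, and so does $r^m$. That contradicts \ref{item:Star} for $\tau$. Hence $p^0$ and $p^1$ disagree below $\delta$, contradicting \ref{item:Star}. The claim is proved.

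\medskip
\emph{Step 3: A branch through $T$.}
Let $\dot X\in N$ be a name for $\{a^\tau\st\tau\in\mathcal T\text{ and }q^-_\tau\in\dot G\}$. Let $G$ be generic with $q^-\in G$, and let $X=\dot X^G$. Since $q^-$ is $N$-generic, $N[G]\cap\V=N$. We have $a\in X\setminus\delta$, so $X$ is uncountable. By elementarity and the claim,
\[X\cap\delta\sub\pred(a_1)\cup\dots\cup\pred(a_n).\]
By elementarity again, $X$ contains no $n+1$ pairwise incomparable nodes. So it contains an uncountable chain, by the partition relation $\omega_1\to(\omega_1,\omega)^2$.

Let $\dot w\in N$ be a name for the downward closure of an uncountable chain in $\dot X$, if there is one. Whenever $q^-$ is in the generic filter, the interpretation of $\dot w$, intersected with $\delta$, is a downward closed chain that is unbounded in $\delta$ and covered by the sets $\pred(a_k)$. So it is equal to one of them. Say $\dot w^G\cap\delta=\pred(a_k)$, and let $d_k$ be the stem of $r$ at $a_k$. Pick $p'\in G\cap N$ forcing that $\dot X$ contains an uncountable chain and that $d_k\in\dot w$. Let $r'$ be a $\delta$-trace of a common extension of $p'$ and $q^-$, chosen to extend $p'$ and $r$. Then $r'\cup q^-$ is a core of weight $n-1$. As $d_k$ is not below any other $a_l$, this core forces $\dot w\cap\delta=\pred(a_k)$.

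But $T$ has no uncountable chain in $\V$, so $p'$ forces that the characteristic function of $\dot w$ is fresh. We have found a counterexample of weight $n-1$, a contradiction.
\end{proof}

\section{The iteration}
\label{sec:Iteration}

From now on, I work in $\W$.

\subsection{Markers}

Fix a $\square_{\omega_1}$-sequence $\vec Z$. So for limit $\gamma<\omega_2$, the set $Z_\gamma$ is club in $\gamma$ and has order type at most $\omega_1$, and $Z_{\bar\gamma}=Z_\gamma\cap\bar\gamma$ for all its limit points $\bar\gamma<\gamma$. Fix surjections $\pi_\xi:\omega_1\to\xi$, for $0<\xi<\omega_2$, and let $\pi_0=\emptyset$. Let $\mathfrak A=\kla{H(\omega_2),\in,\vec Z,\vec\pi}$.

\begin{defn}
A \emph{marker} is a triple $\kla{\delta,i,X}$ with $0<\delta\le i<\omega_1$, where $X\sub\omega_2$ is either a singleton, or an initial segment of $N_0\cap\alpha_0$, for some countable $N_0\prec\mathfrak A$ with $N_0\cap\omega_1=\delta$ and some $\alpha_0\in N_0\cap\omega_2$.
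\end{defn}

\begin{fact}\label{fact:Square}
Let $N\prec\mathfrak A$ be countable, let $\delta=N\cap\omega_1$, and let $\alpha\in N\cap\omega_2$. If $\kla{\delta',i',X}$ is a marker with $\delta'<\delta$ and $X\sub\alpha$, then $X\cap N$ is an initial segment of $X$ and belongs to $N$.
\end{fact}

\begin{proof}
Singletons are trivial, so let $N_0$ and $\alpha_0$ be as in the definition, and let $Y=X\cap N$. For $\xi\in Y$, the set $N_0\cap\xi=\pi_\xi[\delta']$ is an element and a subset of $N$. So $Y$ is an initial segment of $N_0\cap\omega_2$, and $Y\in N$ if $Y$ is empty or has a maximum.

Otherwise, let $\gamma=\sup Y$. For $N'\in\{N_0,N\}$, the ordinal $\gamma$ is a limit point of $N'$, and $\gamma'=\min((N'\cap\omega_2)\setminus\gamma)$ exists. If $\gamma'=\gamma$, then $Z_\gamma\sub N'$ has order type less than $N'\cap\omega_1$. If $\gamma'>\gamma$, then $\gamma'$ has cofinality $\omega_1$, and $Z_\gamma=Z_{\gamma'}\cap\gamma\sub N'$ has order type exactly $N'\cap\omega_1$. Applying this to $N_0$ shows that $Z_\gamma\sub N_0$ has order type at most $\delta'$. Applying it to $N$ then shows that $\gamma\in N$. Hence $Y=\bigcup_{\xi\in Z_\gamma}\pi_\xi[\delta']\in N$.
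\end{proof}

\subsection{The definition}

I define forcing notions $\P_\alpha$, for $\alpha\le\omega_2$, and $\P_\alpha$-names $\dot\Q_\alpha$, for $\alpha<\omega_2$. A condition $p\in\P_\alpha$ consists of a finite set of markers $\kla{\delta,i,X}$ with $X\sub\alpha$, and of a \emph{working part}, which assigns pairs $\kla{f_\beta,F_\beta}$ as in Definition \ref{defn:Q} to finitely many $\beta<\alpha$. For all other $\beta$, let $f_\beta=F_\beta=\emptyset$. Put
\[p(\beta)=\kla{f_\beta,S_\beta,F_\beta},\quad\text{where}\quad S_\beta=\{\kla{\delta,i}\st\beta\in X\text{ for some marker }\kla{\delta,i,X}\text{ of }p\}.\]
The restriction $p\rest\beta$ is obtained by restricting the working part to $\beta$ and intersecting each $X$ with $\beta$. The requirement is that for all $\beta<\alpha$, $p\rest\beta$ is in $\P_\beta$ and forces $p(\beta)\in\dot\Q_\beta$. Let $q\le p$ if $q\rest\beta$ forces $q(\beta)\le p(\beta)$ for all $\beta<\alpha$.

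If $p\in\P_\alpha$ and $q\le p\rest\beta$ in $\P_\beta$, then the union of $p$ and $q$ is a common extension. So $\P_\beta$ is a complete suborder of $\P_\alpha$. Since singletons are allowed in markers, $\P_{\beta+1}$ embeds densely into $\P_\beta*\dot\Q_\beta$. By \CH, $\P_\alpha$ has size $\omega_1$ if $0<\alpha<\omega_2$. Fix an injection $\rho_\alpha:\P_\alpha\to\omega_1$.

Corollary \ref{cor:Nonmeager} below shows, inductively, that $\P_\alpha$ forces the standing assumptions of Section \ref{sec:OneStep}. Given this, let $\dot\Q_\alpha$ be a name for the forcing $\Q$ of that section, defined from $A=\rho_\alpha[\dot G_\alpha]$ and from a standard wide Aronszajn tree $\dot T_\alpha$. The tree is supplied by a bookkeeping function, which lists, unboundedly often, every nice name for a binary relation on $\omega_1$ with respect to any $\P_\beta$, $\beta<\omega_2$. This is possible since $2^{\omega_1}=\omega_2$. If the listed relation is not a standard wide Aronszajn tree, use the tree in which all nonzero nodes are immediate successors of $0$.

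\subsection{Properness}

Fix $\alpha<\omega_2$. Let $N\in N^+$ be countable elementary submodels of some large $H(\theta)$, where $N$ contains $\mathfrak A$, the iteration up to $\alpha$, and all auxiliary objects and names. Let $\delta=N\cap\omega_1$ and $i=(N^+\cap\omega_1)+1$. For $\beta\in N\cap(\alpha+1)$, call $q\in\P_\beta$ \emph{marked} if $\kla{\delta,i}$ is an interval of $q(\xi)$ for all $\xi\in N\cap\beta$. Every $p\in\P_\beta\cap N$ has a marked extension: by Observation \ref{obs:OnTop}, one can add the marker $\kla{\delta,i,N\cap\beta}$.

\begin{lem}\label{lem:Limit}
Let $\beta\in N\cap(\alpha+1)$ be a limit ordinal, and let $q\in\P_\beta$ be marked. Then there are $\bar\beta\in N\cap\beta$ and $t\in\P_\beta\cap N$ with $q\le t$, such that the following holds. If $r\in\P_\beta\cap N$ extends $t$, and $r\rest\bar\beta$ is compatible with $q\rest\bar\beta$, then $r$ is compatible with $q$.
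\end{lem}

\begin{proof}
Choose $\bar\beta$ above all members of $N$ in the domain of the working part of $q$. Let $t$ have empty working part, and let its markers be the triples $\kla{\delta',i',X\cap N}$, where $\kla{\delta',i',X}$ is a marker of $q$, $\delta'<\delta$ and $X\cap N\neq\emptyset$. Here $i'<\delta$, by \ref{Q2} at a coordinate in $X\cap N$. So by Fact \ref{fact:Square}, these are markers and $t\in N$. It is a condition, because for an empty working part, Definition \ref{defn:Q} only requires \ref{Q2}.

Given $r$, let $q'\in\P_{\bar\beta}$ extend $r\rest\bar\beta$ and $q\rest\bar\beta$. I show by induction on $\xi$ that the restriction of $q'\cup q\cup r$ to $\xi$ is a condition extending $q\rest\xi$ and $r\rest\xi$. Coordinates below $\bar\beta$ cause no problem. At a coordinate $\xi\ge\bar\beta$ outside $N$, only $q$ contributes. At a coordinate $\xi\geq\bar\beta$ in $N$, $q(\xi)$ consists of intervals only. Those with first entry less than $\delta$ are in $r(\xi)$, and the others can be added by Observation \ref{obs:OnTop}.
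\end{proof}

\begin{lem}\label{lem:Proper}
Let $\beta\in N\cap(\alpha+1)$, let $q\in\P_\beta$ be marked, and let $D\in N^+$ be dense in $\P_\beta\cap N$. Then $q$ is compatible with a member of $D$.
\end{lem}

\begin{proof}
The proof is by induction on $\beta$, and the case $\beta=0$ is trivial. Extensions of marked conditions are marked. So the inductive hypothesis says that for $\bar\beta\in N\cap\beta$, the condition $q\rest\bar\beta$ forces that the generic filter meets every dense subset of $\P_{\bar\beta}\cap N$ that belongs to $N^+$.

If $\beta$ is a limit, let $\bar\beta$ and $t$ be as in Lemma \ref{lem:Limit}. The set $\{r\rest\bar\beta\st r\in D,\ r\le t\}$ belongs to $N^+$ and is dense below $t\rest\bar\beta$ in $\P_{\bar\beta}\cap N$. So one of its members is compatible with $q\rest\bar\beta$, and Lemma \ref{lem:Limit} applies.

If $\beta=\xi+1$, let $G$ be $\P_\xi$-generic with $q\rest\xi\in G$, and let $\Q=\dot\Q_\xi^G$. Then $N[G]\cap\W=N$, so $\delta$ is active and $\Q_\delta=\Q\cap N$. For $E\sub\P_\beta\cap N$, let
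\[E/G=\{r(\xi)\st r\in E,\ r\rest\xi\in G\}.\]
If $E\in N^+$, then $E/G\in M_i$. For $E/G$ is definable from $A\cap\delta\in M_{\delta+1}$ and from the set $\{\kla{\rho_\xi(r\rest\xi),r(\xi)}\st r\in E\}$, and the latter is a hereditarily countable member of $N^+$, hence of $H_{N^+\cap\omega_1}\in M_i$. In particular, $D/G$ and $\Q_\delta=(\P_\beta\cap N)/G$ are in $M_i$.

Also, $D/G$ is dense in $\Q_\delta$. Indeed, let $x\in\Q_\delta$, and pick $r_0\in\P_\beta\cap N$ with $r_0\rest\xi\in G$ and $r_0(\xi)=x$. The set $\{r\rest\xi\st r\in D,\ r\le r_0\}$ is in $N^+$ and is dense below $r_0\rest\xi$ in $\P_\xi\cap N$, so $G$ meets it.

By Lemma \ref{lem:Generic}, $q(\xi)$ is compatible with $r(\xi)$, for some $r\in D$ with $r\rest\xi\in G$. Then $q$ and $r$ are compatible.
\end{proof}

\begin{cor}\label{cor:Nonmeager}
For $\alpha<\omega_2$, $\P_\alpha$ is proper, preserves \CH, and forces that $\W$ is nonmeager.
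\end{cor}

\begin{proof}
By Lemma \ref{lem:Proper}, marked conditions are $N$-generic. A proper forcing of size $\omega_1$ preserves \CH. Now let $\mathbb C$ be a countable forcing notion, let $c\in\mathbb C$, let $\dot D_n$, for $n<\omega$, be names for dense subsets of $\mathbb C$, and let $p\in\P_\alpha$. Choose $N$ containing all of this. Let $g\ni c$ be $\mathbb C$-generic over $N$, and choose $N^+$ with $g\in N^+$. For each $n$, the set
\[\{r\in\P_\alpha\cap N\st r\text{ forces }s\in\dot D_n\text{ for some }s\in g\}\]
belongs to $N^+$, and it is dense in $\P_\alpha\cap N$ by the genericity of $g$. So a marked extension of $p$ forces that $g$ meets every $\dot D_n$.
\end{proof}

\subsection{The final model}

\begin{lem}\label{lem:NoBranch}
For $\alpha<\omega_2$, $\P_\alpha$ adds no cofinal branch to $U$.
\end{lem}

\begin{proof}
The proof is by induction on $\alpha$, with Theorem \ref{thm:NoFresh} handling successor steps. Let $\alpha$ be a limit, and suppose $p$ forces that $\dot z:\omega_1\to\omega_1$ has all its proper initial segments in $U$. Choose $N$ and $N^+$ as above, with $p,\dot z\in N$. Let $q\le p$ be marked and decide $\dot z\rest\delta$. This is possible because $U\sub\W$. Let $\bar\beta$ and $t$ be given by Lemma \ref{lem:Limit}, and let $G$ be $\P_{\bar\beta}$-generic with $q\rest\bar\beta\in G$.

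In $\W[G]$, consider the sequences $s$ such that $s\subset\dot z$ is forced by some $r\le p,t$ with $r\rest\bar\beta\in G$. They form a subset of $U$ of unbounded height. By the inductive hypothesis, this set is not a chain. So there are $r^0,r^1\le p,t$, with restrictions to $\bar\beta$ in $G$, that force incomparable initial segments of $\dot z$. They can be found in $N[G]\cap\W=N$. By Lemma \ref{lem:Limit}, both are compatible with $q$. But $q$ decides $\dot z\rest\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
A condition $p\in\P_{\omega_2}$ has only countably many nontrivial coordinates, and each $p(\beta)$ is hereditarily countable. By \CH{} and the $\Delta$-system lemma, among any $\omega_2$ conditions there are two that agree on all coordinates at which both are nontrivial. Their union is a condition. So $\P_{\omega_2}$ is $\omega_2$-c.c., and every subset of $\omega_1$ in the extension appears at a stage $\alpha<\omega_2$. By Corollary \ref{cor:Nonmeager}, cardinals are preserved. By Lemma \ref{lem:NoBranch}, $U$ has no cofinal branch in the extension, so $U^*$ has no uncountable chain.

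Every standard wide Aronszajn tree $T$ of the extension is of the form $\dot T_\alpha^G$ for some $\alpha$. By Lemma \ref{lem:Add}, it is then isomorphic to a downward closed subset of $U$. The isomorphism maps the successor nodes of $T$ onto a downward closed subset of $U^*$. By Observation \ref{obs:Standard}, this completes the proof.
\end{proof}

\section{A single test for absoluteness}
\label{sec:Test}

Let me return to the question raised at the outset. In the model of Theorem \ref{thm:Main}, any forcing that preserves $\omega_1$ and adds an uncountable chain to some wide Aronszajn tree adds one to $U^*$. The tree of countable approximations turns this into a statement about forcing axioms, although \CH{} fails in the model. Recall that $\BFA_{\{\P\}}(\omega_1,\omega_1)$ says that for any $\omega_1$ many maximal antichains of size at most $\omega_1$ in the complete Boolean algebra of $\P$, there is a filter meeting them all.

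\begin{cor}
In the model of Theorem \ref{thm:Main}, let $\P$ be an $\omega_2$-c.c.\ forcing notion that adds no reals. Then the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\BFA_{\{\P\}}(\omega_1,\omega_1)$,
\item some condition in $\P$ forces that $U^*$ has no uncountable chain.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Corollary 3.6]{Fuchs}, (1) implies that no tree of height and width $\omega_1$ without a cofinal branch is forced by $\P$ to have one. This gives (2). By the same corollary, (1) follows if every $\Sigma^1_1$ sentence that $\P$ forces to hold in a given structure with universe $\omega_1$ already holds in that structure.

Assume (2), and suppose $\P$ forces such a sentence. Code a witness, together with Skolem functions, by a function $z:\omega_1\to\omega_1$. If a function fails to be such a code, then this is visible from a countable initial segment. Let $\dot z$ name a code. The initial segments of $\dot z$ are in the ground model, as $\P$ adds no reals. By the chain condition, their possible values form a tree of size $\omega_1$, and $\P$ forces that this tree has a cofinal branch. By (2), it does not embed into $U^*$. So it has a cofinal branch already, and the union of this branch codes a witness.
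\end{proof}

The construction relies on the fact that the levels of $U$ are uncountable, since the image of a limit exit has to be generic over everything that precedes it. So it does not answer the following.

\begin{question}
Is it consistent that there is an Aronszajn tree with countable levels into which every such tree can be mapped in a strictly increasing way?
\end{question}

The result of \cite{BKMV} for larger successor cardinals is not addressed here. It seems natural to ask whether the large cardinal can be removed there too.

\begin{question}
What is the consistency strength of the existence of a universal tree among the trees of size $\omega_2$ without chains of length $\omega_2$?
\end{question}

\end{document}
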